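\documentclass[prd,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\en}{\end{equation}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\NN}{\mathcal{N}}

\begin{document}
\title{Do cyclic universes need negative frequencies?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The super-selection of positive frequencies in Wheeler-DeWitt quantum cosmology has been questioned on the ground that it removes the cyclic universes of the Bohm-de Broglie theory. This question is settled here for the flat Friedmann model with a massless scalar field. We consider any exactly positive frequency solution with a contracting and an expanding branch, subject to an explicit generic non-degeneracy condition. If its spectral amplitudes are $O(k^s)$ at zero frequency, we prove that it has at least $2\lceil s/2\rceil$ disjoint families of cyclic universes, and that this bound is attained for every $s>-1$. There are infinitely many families if one amplitude vanishes to all orders, and at least two if the amplitudes are continuous and neither is peaked at zero frequency. For the gaussian superposition we find the whole set of cyclic trajectories and the exact threshold of each initial condition. Finally, for any potential depending only on the scale factor, a generic positive frequency solution is shown to have infinitely many families.
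\end{abstract}

\maketitle

\section{Introduction}

For a spatially flat Friedmann universe filled with a massless scalar field, the Wheeler-DeWitt (WDW) equation is a two-dimensional wave equation. A complete set of Dirac observables preserves the sign of the frequency, and for this reason it is customary to keep the positive frequency sector alone \cite{aps,cs}. In the Bohm-de Broglie theory each solution defines a family of trajectories in minisuperspace. Some of them bounce \cite{cfp,pfps}. Others are closed curves, which describe universes oscillating between a minimum and a maximum size.

These cyclic universes were studied for gaussian superpositions by Colistete, Fabris and Pinto-Neto \cite{cfp}, who located the centers and the nodes of the flow. In Ref.~\cite{pfps} they were associated with the presence of both signs of the frequency. Santini \cite{santini} turned this association into an argument against super-selection. Widening the gaussians, he observed numerically that two particular trajectories close once the negative frequency tails are large enough, and he concluded that a single sector loses the cyclic universes. He left open the determination of the set of cyclic trajectories and the case of a non-zero potential. More recent work on gaussian superpositions has plotted further closed orbits \cite{struyve,vn} and has analyzed the nodes and the bounce \cite{sm}.

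There is reason to doubt the argument. The Klein-Gordon density can be negative for positive frequency solutions \cite{ggp}, and the trajectories then run backwards in time (see, for example, Ref.~\cite{foo}). The result closest to ours is that of Horton, Dewdney and Neeman \cite{hdn}, who exhibited closed loops numerically for two positive frequency modes in a box. This is an example, however, and it does not tell whether loops can be avoided in the states used in cosmology. We know of no earlier result that forces closed trajectories in a general class of positive frequency states, or that counts them.

Our purpose is to give such a result. We show that the restriction to positive frequencies, far from removing the cyclic universes, obliges them to exist under mild conditions, and we find the sharp lower bound on their number (Theorem \ref{main}). The two branches of the wave function are regarded as curves in the complex plane. A line that touches both curves from the same side produces a family of cyclic universes, and positivity of the frequency makes the curves wind enough for such lines to exist. Counting double tangents by turning a tangent line is a classical idea \cite{fb,halpern}. Our curves are not regular closed curves and may wind infinitely often, so we give a direct argument.

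In section II we describe the model, and in section III we relate cyclic universes to common tangents. Section IV contains the main result. The gaussian superposition is solved in section V, a potential is included in section VI, and section VII gives the conclusions.

\section{Discarding negative frequency solutions in quantum cosmology}

Let $\alpha$ be the logarithm of the scale factor and $\phi$ the scalar field. The WDW equation is
\be\label{wdw}
\partial_\phi^2\Psi-\partial_\alpha^2\Psi=0 .
\en
In the null coordinates $u=(\phi+\alpha)/\sqrt2$ and $v=(\phi-\alpha)/\sqrt2$, its positive frequency solutions are
\be\label{pos}
\Psi=F(u)+G(v),\qquad F(u)=\int_0^\infty f(k)e^{iku}dk,\qquad G(v)=\int_0^\infty g(k)e^{ikv}dk .
\en
We call $F$ and $G$ the contracting and the expanding branch. We always assume
\be\label{int}
\int_0^\infty(1+k^2)\,(|f|+|g|)\,dk<\infty .
\en
Then $F$ and $G$ are of class $C^2$ and tend to zero at $\pm\infty$. They extend to bounded holomorphic functions in the upper half-plane, continuous up to the real axis.

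Writing $\Psi=Re^{iS}$ and setting the lapse to one, the guidance equations of Refs.~\cite{cfp,pfps,santini} are
\be\label{guid}
\dot\alpha=-e^{-3\alpha}\partial_\alpha S,\qquad \dot\phi=e^{-3\alpha}\partial_\phi S .
\en
The imaginary part of $\bar\Psi$ times Eq.~(\ref{wdw}) gives $\partial_\phi(R^2\partial_\phi S)=\partial_\alpha(R^2\partial_\alpha S)$. As for any conserved current in the plane, there is therefore a stream function $H$, here of class $C^2$, such that
\be\label{H}
\partial_\alpha H=\im(\bar\Psi\partial_\phi\Psi),\qquad \partial_\phi H=\im(\bar\Psi\partial_\alpha\Psi).
\en
The guidance equations become $(\dot\alpha,\dot\phi)=e^{-3\alpha}R^{-2}(-\partial_\phi H,\partial_\alpha H)$, so $H$ is constant along the trajectories.

Note that $dH=0$ at every node, that is, at every zero of $\Psi$. A closed level curve of $H$ on which $dH\neq0$ is thus a non-constant periodic solution of (\ref{guid}), and conversely. This is what we call a \emph{cyclic universe}. The neighboring level curves are also closed, so each cyclic universe belongs to a family that fills an open set of initial conditions. To count the families we define $\NN(\Psi)$ as the supremum of the number of cyclic universes whose interiors are pairwise disjoint.

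If one branch is absent, $H$ depends on a single null coordinate and $\NN=0$. From now on both branches are non-zero. We say that $\Psi$ is \emph{regular} if
\begin{enumerate}
\item[(R1)] $F$ and $G$ have no real zeros, and
\item[(R2)] every node of $\Psi$ is simple, that is, $\im(\overline{F'(u)}\,G'(v))\neq0$ there.
\end{enumerate}
These conditions are generic in the following precise sense. For any non-zero $F$ and $G$, the solution
\be
F(u+i\epsilon)+\lambda\,G(v+i\epsilon),
\en
whose amplitudes are $e^{-\epsilon k}f$ and $\lambda e^{-\epsilon k}g$, is regular for all but countably many $\epsilon>0$ and, for each such $\epsilon$, for almost every $\lambda\in\mathbb C$. Indeed, $F$ and $G$ have countably many zeros in the open half-plane, which gives (R1). Condition (R2) then says that $\lambda$ is a regular value of the map $(u,v)\mapsto-F(u+i\epsilon)/G(v+i\epsilon)$, and Sard's theorem applies. If (R1) already holds, one may take $\epsilon=0$.

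\section{Cyclic universes and common tangents}

Consider the two plane curves $A(u)=F(u)$ and $B(v)=-G(v)$. Then $\Psi=A-B$ is the chord joining them, and Eq.~(\ref{H}) reads
\be\label{Huv}
\partial_uH=\im(\bar\Psi A'),\qquad \partial_vH=\im(\bar\Psi B').
\en
The nodes are the intersections of the curves, and (R2) says that the intersections are transversal. At a simple node $\partial_u^2H=\partial_v^2H=0$ and $\partial_u\partial_vH\neq0$, so it is a saddle of $H$. At any other critical point of $H$ both velocities are parallel to the chord, which is then a common tangent.

We now show that a common tangent produces cyclic universes when both curves lie on the same side of it. No assumption is made about the order of contact, and the contact sets may be intervals.

\begin{lemma}\label{tangent}
Let $\theta$ and $\rho$ be real. Let $I$ be a compact connected component of $\{u:\re(e^{-i\theta}A(u))=\rho\}$, and suppose that $\re(e^{-i\theta}A)\le\rho$ near $I$. Let $I'$ have the same properties for $B$. If $A(I)$ and $B(I')$ are disjoint, then every neighborhood of $I\times I'$ contains a cyclic universe together with its interior.
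\end{lemma}

\begin{proof}
A common translation and rotation of the two curves does not change (\ref{Huv}). We may therefore write $A=x_1+iy_1$ and $B=x_2+iy_2$, with $y_1=0$ on $I$, $y_2=0$ on $I'$, and $y_1,y_2\le0$ nearby. Differentiation shows that, up to a constant,
\be\label{Hlocal}
H=(x_1-x_2)(y_1+y_2)-2\int^u y_1\,dx_1+2\int^v y_2\,dx_2 ,
\en
where the integrals start in $I$ and $I'$. Thus $H=0$ on $I\times I'$. On this set $x_1-x_2$ does not vanish. Suppose that it is positive, the other case being the same with $-H$ in place of $H$. Then $x_1-x_2\ge c>0$ in a neighborhood.

For small $\delta>0$, let $I_\delta$ be the closure of the component of $\{y_1>-\delta\}$ that contains $I$, and define $I'_\delta$ likewise. There are points with $y_1<0$ arbitrarily near each end of $I$. Hence $I_\delta$ shrinks to $I$ as $\delta\to0$, and similarly $I'_\delta$ shrinks to $I'$. On the rectangle $I_\delta\times I'_\delta$ the integrals in (\ref{Hlocal}) are bounded by a constant times
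\be
\delta\,\big(|I_\delta\setminus I|+|I'_\delta\setminus I'|\big)=o(\delta).
\en
On its boundary $y_1+y_2\le-\delta$, so $H\le-c\delta/2$ there when $\delta$ is small.

By Sard's theorem $H$ has a regular value in $(-c\delta/2,0)$. The corresponding level set in the rectangle is non-empty and compact, and it avoids the boundary. It is therefore a union of closed curves on which $dH\neq0$.
\end{proof}

\section{Cyclic universes with positive frequencies only}

We can now state the main result. Here $\lceil x\rceil$ is the least integer not smaller than $x$.

\begin{theorem}\label{main}
Let $\Psi$ be a regular positive frequency solution (\ref{pos}), (\ref{int}).
\begin{enumerate}
\item[(a)] If $|f(k)|+|g(k)|=O(k^s)$ as $k\to0$, for some $s>-1$, then
\be\label{bound}
\NN(\Psi)\ge2\lceil s/2\rceil .
\en
\item[(b)] If one of the two amplitudes is $O(k^s)$ for every $s$, then $\NN(\Psi)=\infty$.
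\item[(c)] If $f$ and $g$ are continuous on $[0,\infty)$, with $\sup|f|>|f(0)|$ and $\sup|g|>|g(0)|$, then $\NN(\Psi)\ge2$.
\end{enumerate}
For every $s>-1$ there are regular positive frequency solutions for which (\ref{bound}) is an equality.
\end{theorem}

Part (b) covers, for instance, every regular state in which the momentum of the scalar field is bounded away from zero. The proof occupies the next three subsections.

\subsection{How much does a positive frequency solution wind?}

By (R1) the curve $A=F$ has a continuous argument $\chi_A(u)$ on the whole line. Let $W_A=\sup\chi_A-\inf\chi_A$, which may be infinite, and define $\chi_B$ and $W_B$ in the same way. The following lemma is the only place where the proof uses the sign of the frequency. Its first part is an argument of the Phragm\'en-Lindel\"of type. Its second part rests on the familiar fact that the Fourier transform of a positive measure is largest at the origin.

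\begin{lemma}\label{wind}
If $f(k)=O(k^s)$ as $k\to0$, with $s>-1$, then $W_A\ge\pi(s+1)$. If $f$ is continuous on $[0,\infty)$ and $\sup|f|>|f(0)|$, then $W_A>\pi$. The same holds for $g$ and $W_B$.
\end{lemma}

\begin{proof}
Suppose that $W_A<\pi q$ for some $q<s+1$. After multiplying $F$ by a constant phase we have $\sup|\chi_A|<\pi q/2$. Let $L(z)$ be a holomorphic function in the upper half-plane whose imaginary part is the Poisson integral of $\chi_A$. Both $e^{L/q}$ and $e^{-L/q}$ have positive real part, so the Schwarz lemma gives
\be\label{herg}
|e^{\pm L(z)}|\le C\left(\frac{1+|z|^2}{\im z}\right)^{q}.
\en

Put $E=Fe^{-L}$. Near each real point $F\neq0$, and for a suitable branch of the logarithm the imaginary part of $\log F-L$ vanishes on the real axis. By the reflection principle $E$ extends to an entire function with $E(\bar z)=\overline{E(z)}$. Since $F$ is bounded,
\be
\log|E(z)|\le C+q\log(1+|z|^2)+q\log\frac1{|\im z|}.
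\en
The left side is subharmonic, and the averages of the last term over unit discs are bounded above. Averaging therefore gives $|E(z)|\le C(1+|z|)^{2q}$, so $E$ is a non-zero polynomial.

Together with (\ref{herg}), this yields $|F(iy)|\ge cy^{-q}$ for large $y$, with $c>0$. But
\be
F(iy)=\int_0^\infty f(k)e^{-ky}dk=O(y^{-s-1}),
\en
which is a contradiction.

For the second assertion suppose that $W_A\le\pi$. Then $X=\re(e^{-i\theta}F)\ge0$ on the real line for some $\theta$. For $k>0$ and $y>0$ it follows that
\be
\left|\int X(u)\,e^{-iku}\frac{y^2\,du}{u^2+y^2}\right|\le\int X(u)\frac{y^2\,du}{u^2+y^2}.
\en
Insert (\ref{pos}) and use $\int e^{iku}y^2(u^2+y^2)^{-1}du=\pi ye^{-y|k|}$. As $y\to\infty$, the left side tends to $\pi|f(k)|$ and the right side to $\pi\re(e^{-i\theta}f(0))$. Hence $|f(k)|\le|f(0)|$ for all $k$, contrary to the hypothesis.
\end{proof}

\subsection{Counting the common tangents}

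The ordinary support function of a curve sees only its convex hull. To see each turn of the curve separately, we let the angle $\theta$ run over the real line and define
\be\label{P}
P_A(\theta)=\sup_u\,|A(u)|\,\cos_+\!\big(\chi_A(u)-\theta\big),
\en
where $\cos_+t=\cos t$ for $|t|\le\pi/2$ and $\cos_+t=0$ otherwise. This function has the following properties.
\begin{itemize}
\item It is Lipschitz continuous, because $\cos_+$ is Lipschitz and $A$ is bounded.
\item It is positive exactly on the open interval $J_A=(\inf\chi_A-\pi/2,\ \sup\chi_A+\pi/2)$, of length $W_A+\pi$.
\item It tends to zero as $|\theta|\to\infty$, because $\chi_A$ is bounded on compact sets and $A$ vanishes at infinity.
\item Its maximum is $M_A=\max|A|$. It is attained at $\theta_A=\chi_A(u_A)$, where $u_A$ is a point with $|A(u_A)|=M_A$.
\end{itemize}
We define $P_B$, $J_B$, $M_B$ and $\theta_B$ likewise. A \emph{crossing} is a pair $(n,\theta)$, with $n$ an integer, such that
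\be\label{cross}
P_A(\theta)=P_B(\theta+2\pi n)>0 .
\en

We claim that $\NN(\Psi)$ is at least the number of crossings. Given a crossing, call $\rho$ the common value in (\ref{cross}). The supremum in (\ref{P}) is attained on a non-empty compact set. Near this set $|\chi_A-\theta|<\pi/2$, so the function being maximized equals $\re(e^{-i\theta}A)$. Let $I$ be a component of the set, and choose $I'$ in the same way for $B$ at the angle $\theta+2\pi n$. If $A(u)=B(v)$ for some $(u,v)\in I\times I'$, we would have a node at which $A'$ and $B'$ are both orthogonal to $e^{i\theta}$, against (R2). Lemma \ref{tangent} therefore applies.

Moreover, any point $(u,v)\in I\times I'$ determines the crossing. The line through $A(u)$ and $B(v)$ is $\re(e^{-i\theta}z)=\rho>0$, which fixes $e^{i\theta}$. The inequalities $|\chi_A(u)-\theta|<\pi/2$ and $|\chi_B(v)-\theta-2\pi n|<\pi/2$ then fix $\theta$ and $n$. Different crossings thus give disjoint compact sets $I\times I'$. Any finite number of these have disjoint neighborhoods, and the claim follows.

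It remains to find the crossings. Interchanging the branches only reflects the level curves of $H$, so we may assume $M_A\ge M_B$. Put
\be
D_n(\theta)=P_A(\theta)-P_B(\theta+2\pi n).
\en
Every zero of $D_n$ in $J_A$ is a crossing. We have
\be\label{peak}
D_n(\theta_A)>0\quad\text{for every }n .
\en
Indeed, $D_n(\theta_A)\ge M_A-M_B\ge0$. Equality would force $M_B=M_A$ and $B(v)=M_Ae^{i\theta_A}=A(u_A)$ for some $v$. Both velocities would then be tangent to the circle $|z|=M_A$ at a node, again contradicting (R2).

Suppose first that $J_A$ is unbounded. Then $\theta_B-2\pi n\in J_A$ for infinitely many $n$. Since $P_A$ vanishes at infinity, for all but finitely many of them
\be
D_n(\theta_B-2\pi n)=P_A(\theta_B-2\pi n)-M_B<0 .
\en
By (\ref{peak}) each such $D_n$ has a zero in $J_A$. Hence $\NN=\infty$.

Suppose now that $J_A=(\theta_-,\theta_+)$ is bounded, so that $P_A(\theta_\pm)=0$. Whenever $\theta_++2\pi n\in J_B$ we have $D_n(\theta_+)<0$, and $D_n$ has a zero in $(\theta_A,\theta_+)$. Whenever $\theta_-+2\pi n\in J_B$, it has a zero in $(\theta_-,\theta_A)$. All these crossings are different. An open interval of length $\ell$ contains at least $\lceil\ell/2\pi\rceil-1$ points of any progression of step $2\pi$. With $\ell=W_B+\pi$ we obtain
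\be\label{count}
\NN(\Psi)\ge2\left\lceil\frac{W_B-\pi}{2\pi}\right\rceil ,
\en
and $\NN=\infty$ if $W_B=\infty$.

Parts (a) and (c) follow from these two cases and Lemma \ref{wind}. In part (b) the lemma gives $W_A=\infty$ or $W_B=\infty$, and either implies $\NN=\infty$.

\subsection{Can the bound be improved?}

It cannot. For $s>-1$ and $0<\lambda<1$, take $f=k^se^{-k}/\Gamma(s+1)$ and $g=-\lambda f$, so that
\be\label{ex}
\Psi=(1-iu)^{-s-1}-\lambda\,(1-iv)^{-s-1}.
\en
Condition (R1) is evident. With $u=\tan t$ and $|t|<\pi/2$,
\be
A=\cos^{s+1}\!t\;e^{i(s+1)t},\qquad \frac{dA}{dt}=i(s+1)\cos^s\!t\;e^{i(s+2)t}.
\en
The tangent line is $\re(e^{-i\theta}z)=\rho$, with $\theta=(s+2)t$ and $\rho=\cos^{s+2}t>0$. The point of contact is $e^{i\theta}\rho\,(1-i\tan t)$. The same formulas hold for $B$, with $v=\tan t'$ and $\rho=\lambda\cos^{s+2}t'$. The common tangents are therefore given by
\be\label{extan}
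t'=t+\frac{2\pi n}{s+2},\qquad \frac{\cos t}{\cos t'}=\lambda^{1/(s+2)} .
\en

There is no solution for $n=0$, nor for $|n|\ge(s+2)/2$, because $|t'-t|<\pi$. For each remaining $n$, the logarithmic derivative of $\cos t/\cos t'$ is $\tan t'-\tan t\neq0$. The ratio takes every positive value, so there is exactly one solution. This gives $2\lceil s/2\rceil$ solutions in all. In each of them $t\neq t'$, so the points of contact differ. The curves are thus never tangent to each other, and (R2) holds.

The interior of a cyclic universe contains a local extremum of $H$. This cannot be a node, since simple nodes are saddles, so it is one of the solutions of (\ref{extan}). Hence $\NN\le2\lceil s/2\rceil$, and equality holds in (\ref{bound}). This completes the proof of Theorem \ref{main}.

For $s=0$ the amplitudes in (\ref{ex}) are peaked at $k=0$ and $\NN=0$. The condition on the peaks in part (c) therefore cannot be omitted.

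\subsection{Positive and negative frequencies}

Replace $G(v)$ by $G(-v)$. This reverses the frequency of one branch and keeps that of the other. By (\ref{Huv}) the new stream function is $H(u,-v)$, so $\NN$ does not change.\footnote{This is the exchange of $\alpha$ and $\phi$, used for gaussians in Ref.~\cite{cfp}.} Applied to (\ref{ex}) with $s=0$ and $\lambda$ close to one, the replacement gives a solution with almost equal weights in the two sectors and no cyclic universe. Negative frequencies are thus neither necessary nor sufficient for cyclic universes.

\section{The gaussian superposition}

\subsection{Which trajectories are cyclic?}

Up to a constant factor, the solution studied in Ref.~\cite{santini} is
\be
\Psi=F(u)+F(v),\qquad F(u)=e^{idu-\sigma^2u^2/4},\qquad d>0,\ \sigma>0 .
\en
It comes from the amplitude $e^{-(k-d)^2/\sigma^2}$ on the whole $k$ axis. Introduce
\be
x=\frac{d\,\alpha}{\sqrt2},\qquad y=\frac{d\,\phi}{\sqrt2},\qquad\kappa=\frac{\sigma^2}{2d^2}.
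\en
Integration of (\ref{Huv}) gives
\be
H=\int_{y-x}^{y+x}e^{-\kappa t^2}dt+e^{-\kappa(x^2+y^2)}\sin2x ,
\en
with derivatives
\begin{align}
\partial_xH&=2e^{-\kappa(x^2+y^2)}\left[\cosh(2\kappa xy)+\cos2x-\kappa x\sin2x\right],\\
\partial_yH&=-2e^{-\kappa(x^2+y^2)}\left[\sinh(2\kappa xy)+\kappa y\sin2x\right].
\end{align}
These reproduce the planar system of Ref.~\cite{santini}. The line $x=0$ is a trajectory and $H$ is odd in $x$, so it is enough to consider $x>0$.

For $x,y>0$ we have $\sinh(2\kappa xy)>2\kappa xy>\kappa y|\sin2x|$. Hence $H$, which is even in $y$, decreases strictly with $|y|$ from $h(x)=H(x,0)$ to zero. The level set $H=c>0$ thus consists of two symmetric graphs over $\{x:h(x)\ge c\}$, which meet where $h=c$. Everything is decided by the function $h$, whose derivative is
\be
h'(x)=4e^{-\kappa x^2}\cos x\,(\cos x-\kappa x\sin x).
\en

Its zeros are the nodes $\nu_n=(n+\frac12)\pi$ and the centers $c_n\in(n\pi,\nu_n)$ defined by $\cot c_n=\kappa c_n$, for $n=0,1,\dots$, as found in Ref.~\cite{cfp}. Put $\nu_{-1}=0$. Then $h$ increases on $(\nu_{n-1},c_n)$ and decreases on $(c_n,\nu_n)$. Its values at the minima,
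\be
h(\nu_n)=2\int_0^{\nu_n}e^{-\kappa t^2}dt ,
\en
increase strictly with $n$.

Consider the trajectory through $(x_0,0)$, with $\nu_{n-1}<x_0<\nu_n$ and $x_0\neq c_n$. There are three cases.
\begin{itemize}
\item If $h(x_0)>h(\nu_n)$, the component of $\{h>h(x_0)\}$ adjacent to $x_0$ lies inside $(\nu_{n-1},\nu_n)$ and has non-critical end points. The trajectory is closed.
\item If $h(x_0)<h(\nu_n)$, then $h>h(x_0)$ on all of $(x_0,\infty)$. The trajectory comes from infinite volume, bounces at $x_0$ and returns to infinite volume.
\item If $h(x_0)=h(\nu_n)$, the trajectory runs into the node.
\end{itemize}
A closed trajectory must cross $y=0$, since it surrounds a critical point of $H$. We have therefore proved the following.

\begin{theorem}\label{gauss}
The cyclic universes of the gaussian superposition in $x>0$ are exactly the trajectories through the points $(x_0,0)$ that satisfy, for some $n\ge0$, the conditions $\nu_{n-1}<x_0<\nu_n$, $x_0\neq c_n$ and
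\be\label{crit}
\sin2x_0>2\int_{x_0}^{\nu_n}e^{-\kappa(t^2-x_0^2)}dt .
\en
For each $n$ and each $\kappa>0$, the solutions of (\ref{crit}) form a non-empty interval $(\ell_n,\nu_n)$ containing $c_n$, where $\ell_n$ is the unique solution of $h(\ell_n)=h(\nu_n)$ in $(\nu_{n-1},c_n)$.
\end{theorem}

In particular there are infinitely many families for every width, however small, and they occur at arbitrarily large scale factor.

\subsection{Is there a threshold?}

There is one for each initial condition separately. If $\sin2x_0\le0$, inequality (\ref{crit}) never holds. Otherwise $n\pi<x_0<\nu_n$ for some $n$. As $\kappa$ grows from $0$ to $\infty$, the right side of (\ref{crit}) decreases strictly from $2(\nu_n-x_0)$ to zero, and
\be
2(\nu_n-x_0)>\sin2(\nu_n-x_0)=\sin2x_0 .
\en
Hence there is a unique $\kappa_*(x_0)>0$ at which (\ref{crit}) is an equality. The trajectory is cyclic precisely for $\kappa>\kappa_*(x_0)$, apart from the single value at which $x_0$ is the center itself. Since the interval $(\ell_n,\nu_n)$ is never empty, $\kappa_*(x_0)\to0$ as $x_0\to\nu_n$. There is no threshold for the wave function as a whole.

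For $d=1$, evaluating the integral in (\ref{crit}) by hand with Simpson's rule gives the critical widths $\sigma\approx0.85$ for $\alpha(0)=1.4$ and $\sigma\approx0.93$ for $\alpha(0)=1.3$. This accounts for the plots of Ref.~\cite{santini}, where these trajectories first appear closed at $\sigma=0.9$ and $\sigma=1$. What was seen there is the passage of the boundary $\ell_0$ of an existing family across the chosen initial point.

\subsection{Removing the negative frequency tails}

The exactly positive frequency state considered in Refs.~\cite{pfps,santini} is (\ref{pos}) with $f=g=e^{-(k-d)^2/\sigma^2}$ for $k>0$. Its amplitudes satisfy the hypothesis of Theorem \ref{main}(c). We show directly, without having to verify regularity, that $\NN\ge2$ for all $d>0$ and $\sigma>0$.

Write $F=X+iY$, with $X$ even and $Y$ odd, and put $b=\sigma^2/2$. An integration by parts gives $F'=(id-bu)F+ibf(0)$, that is,
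\be
X'=-buX-dY,\qquad Y'=dX-buY+bf(0).
\en
With $w=e^{bu^2/2}$ it follows that
\be\label{ode}
(wX)'=-d\,wY,\qquad (wY')'=-w\left[(d^2+b)Y+bd\,uX\right].
\en
Since $Y(0)=Y(\infty)=0$ and $Y'(0)>0$, the derivative $Y'$ has a first positive zero $u_0$, and $Y(u_0)>0$.

We claim that $X(u_0)>0$. This is clear if $X$ has no positive zero, because $X(0)>0$. Otherwise let $u_1$ be the first one. The first equation in (\ref{ode}) gives $X(0)=d\int_0^{u_1}wY\,du$, and the second then gives
\be
w(u_1)Y'(u_1)=b\left[f(0)-\frac{X(0)}{d}-d\int_0^{u_1}u\,wX\,du\right].
\en
This is negative, because $X(0)>\int_0^df\,dk>d\,f(0)$. Hence $u_0<u_1$, which proves the claim.

By (\ref{ode}), $Y''(u_0)<0$. Thus $\im A(u)=Y(u)$ and $\im B(v)=Y(-v)$ have strict local maxima of equal height at $u_0$ and $-u_0$, while $A(u_0)-B(-u_0)=2X(u_0)\neq0$. Lemma \ref{tangent} gives cyclic universes arbitrarily near $(\alpha,\phi)=(\sqrt2u_0,0)$. The symmetry $\alpha\to-\alpha$ gives a second family.

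\section{Models with a potential}

Spatial curvature or a cosmological constant leads to an equation of the form
\be\label{wdwU}
\partial_\phi^2\Psi-\partial_\alpha^2\Psi+U(\alpha)\Psi=0 .
\en
We take $U$ to be any real continuous function. The stream function (\ref{H}) still exists, although $\Psi$ no longer splits into two branches. The positive frequency solutions are
\be
\Psi=\sum_j\int_0^\infty f_j(k)\,e_{j,k}(\alpha)\,e^{ik\phi}dk .
\en
Here $e_{j,k}$ are real non-zero solutions of $-e''+Ue=k^2e$, whose initial data depend continuously on $k>0$. The index $j$ takes one or two values, according to the boundary conditions. For the closed model, for example, $U=e^{4\alpha}$ and the modes are proportional to $K_{ik/2}(e^{2\alpha}/2)$.

Let $\mathcal E$ be the Fr\'echet space of amplitudes for which the $L^2$ norm and all the norms
\be\label{norms}
\|f\|_m=\sum_j\int_0^\infty(1+k^2)\,|f_j(k)|\,\|e_{j,k}\|_{C^2[-m,m]}\,dk,\qquad m=1,2,\dots
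\en
are finite. The norm $\|f\|_m$ controls $\Psi$ and its first two derivatives uniformly on the strip $|\alpha|\le m$. By a \emph{center} we now mean a critical point of $H$ with definite Hessian. Every center is surrounded by arbitrarily small cyclic universes.

\begin{theorem}\label{pot}
For every $n$, the states with at least $n$ centers form an open and dense subset of $\mathcal E$. Consequently the states with $\NN=\infty$ contain a dense $G_\delta$ subset of $\mathcal E$.
\end{theorem}

\begin{proof}
By (\ref{H}) and the inverse function theorem, a center persists under perturbations of $\Psi$ that are small in $C^2$ near it. This gives openness.

Next we construct one state with a center, starting from two modes as in the example of Ref.~\cite{hdn}. Take modes $e_1,e_2$ with frequencies $k_1\neq k_2$. Their Wronskian has derivative $(k_1^2-k_2^2)e_1e_2$, so there is a point $\alpha_0$ at which neither the Wronskian nor $e_1e_2$ vanishes. Consider
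\be
\frac{e_1(\alpha)e^{ik_1\phi}}{k_1e_1(\alpha_0)}-\frac{e_2(\alpha)e^{ik_2\phi}}{k_2e_2(\alpha_0)} .
\en
On $\phi=0$ this solution equals a real function $X(\alpha)$, and its $\phi$ derivative is $iZ(\alpha)$ with $Z$ real. At $\alpha_0$ we have $Z=0$, $Z'\neq0$ and $X=1/k_1-1/k_2\neq0$. Equation (\ref{H}) then gives, at $(\alpha_0,0)$,
\be
dH=0,\qquad\partial_\alpha\partial_\phi H=0,\qquad\partial_\alpha^2H=\partial_\phi^2H=XZ'\neq0 .
\en
This point is a center. Replacing each mode by a sufficiently narrow packet, we obtain a state $\Psi_1\in\mathcal E$ with a center.

Density follows by induction on $n$. Let $\Psi_0$ have at least $n\ge0$ centers, and consider
\be
\Psi_0(\alpha,\phi)+\epsilon\,\Psi_1(\alpha,\phi-T).
\en
The norms of the added term do not depend on $T$. For small $\epsilon>0$ this state is therefore as close to $\Psi_0$ as we wish, and it keeps $n$ of the old centers in a fixed compact set, for all $T$. By the Riemann-Lebesgue lemma, $\Psi_0(\alpha,\phi+T)\to0$ in $C^2$ on compact sets as $T\to\infty$. For large $T$ the translated center of $\Psi_1$ thus persists as well, and it is distinct from the others. Baire's theorem gives the last assertion.
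\end{proof}

\section{Conclusion}

We have shown that cyclic universes survive the restriction to positive frequencies. In the flat model, a regular positive frequency solution with two branches must have them unless an amplitude is peaked or singular at zero frequency. The order $s$ to which the amplitudes vanish there gives the sharp lower bound $2\lceil s/2\rceil$ on the number of families. For the gaussian superposition we have determined all the cyclic trajectories, answering the first question left open in Ref.~\cite{santini}. The thresholds reported there belong to individual initial conditions, and cyclic universes remain when the negative frequency tails are removed altogether.

The existence of cyclic universes is therefore not an argument against the super-selection rule. This does not prove that the rule must be adopted, and it leaves untouched the objections drawn from quantum field theory. Our results refer to the guidance equations (\ref{guid}), and they assign no probability to the cyclic trajectories.

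Some questions remain. We have not decided whether regularity can be dropped from Theorem \ref{main}. With a potential $U(\alpha)$ we have only the generic statement of Theorem \ref{pot}, without an explicit count. Potentials that depend on $\phi$ mix the two frequency sectors, and we have not treated them.

\end{document}
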